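\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\A}{\mathbf A}
\newcommand{\gm}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Carleson Estimates and Exact Boundary Decay for\\ Degenerate and Singular Parabolic Equations\\ in Rough Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Carleson estimates for parabolic equations of $p$--Laplace type with measurable coefficients, for every $p\ne2$, the sub-critical range included. The cross section of the cylinder may be a John domain or have H\"older cusps, and needs no exterior thickness. For time-independent, monotone, homogeneous operators we find the exact rate of decay at the boundary. This gives the boundary Harnack inequality in all Lipschitz, uniform and John cylinders when $1<p<2$. For the $p$--Laplacian with $p>2$, the inequality holds in all cylinders with a given Lipschitz constant if and only if the exponent of the corresponding cone is less than $p/(p-2)$.

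\medskip\noindent\textbf{AMS Subject Classification (2020):} 35K65, 35K67, 35K92, 35B45

\medskip\noindent\textbf{Key Words:} Carleson estimate, boundary Harnack inequality, parabolic $p$--Laplacian, sub-critical range, John domains.
\end{abstract}

\section{Introduction}

This paper is about the way non-negative solutions approach zero at the lateral boundary of a cylinder, for equations modelled on
\begin{equation}\label{proto}
u_t-\dvg(|Du|^{p-2}Du)=0,\qquad p>1,\quad p\neq2 .
\end{equation}
The general equation is
\begin{equation}\label{eq}
u_t-\dvg\A(x,t,u,Du)=0,
\end{equation}
where $\A$ is measurable and, for two positive constants $C_o,C_1$,
\begin{equation}\label{str}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad |\A(x,t,u,\xi)|\le C_1|\xi|^{p-1}.
\end{equation}
The Carleson estimates need nothing more. In order to compare two solutions we shall also assume, as in \cite{HKM}, that $\A=\A(x,\xi)$ is continuous in $\xi$ and
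\begin{equation}\label{mon}
(\A(x,\xi)-\A(x,\xi'))\cdot(\xi-\xi')>0,\qquad \A(x,s\xi)=|s|^{p-2}s\,\A(x,\xi)
\end{equation}
for $\xi\ne\xi'$ and $s\ne0$. The dependence on $x$ remains merely measurable.

Weak solutions and sub(super)-solutions in $\Om\times I$, $I=(t_1,t_2]$, have the usual meaning \cite{DB}. They belong to $C(I';L^2(\Om))\cap L^p(I';W^{1,p}(\Om))$ for compact intervals $I'\subset I$. Solutions are always taken to be locally bounded, which is automatic if $p>2$. They are therefore continuous in $\Om\times I$.

We write $K_r(y)=\{|x-y|_\infty<r\}$, $K_r=K_r(0)$, and $2K$ for the double of a cube $K$. Let $E\subset\rn$ be open, $N\ge2$. Fix $x_o\in\overline E$, $\rho>0$, $L\ge4$, and put
\[
\Om_r=E\cap K_r(x_o),\qquad \Om=\Om_{L\rho},\qquad \Sigma=\partial E\cap K_{4\rho}(x_o).
\]
We say that $u$ \emph{vanishes on} $\Sigma$ if $\zeta u(\cdot,t)\in W^{1,p}_o(\Om)$ for a.e.\ $t$ and all $\zeta\in C_o^\infty(K_{4\rho}(x_o))$. This is the case if $u$ vanishes there continuously.

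Let $d(x)$ be the distance from $x$ to $\partial\Om$ in the norm $|\cdot|_\infty$. Fix a point $x_\rho\in\Om$ with $d(x_\rho)\ge\rho/L$, and set
\[
P_\rho=(x_\rho,t_o),\qquad W(x)=K_{d(x)/32}(x),\qquad K_*=W(x_\rho).
\]
Let $n(x)\le\infty$ be the least $n$ for which there are points $x=y_1,\dots,y_n=x_\rho$ in $\Om$ with $|y_{i+1}-y_i|_\infty<d(y_i)/64$. It is a discrete form of the quasihyperbolic distance. Our assumption on the domain is that there are numbers $\omega_j$ with $\sum_j\omega_j<\infty$ such that
\begin{equation}\label{G}
\big|\{x\in\Om_{4\rho}:n(x)>j\}\cap K_r(y)\big|\le\omega_j\,\frac\rho r\,|K_r|\qquad\text{for all } j,\ y,\ r. \tag{G}
\end{equation}
Here are three classes of examples.
\begin{itemize}
\item Every set $F$ satisfies $|F\cap K_r(y)|\le|F|^{1/N}|K_r|/r$. Hence \eqref{G} holds if $n\in L^s(\Om_{4\rho})$ for some $s>N$.
\item In a Lipschitz, N.T.A.\ or uniform domain, for suitable $L$ and all small $\rho$, one has $n\le C\log(C\rho/d)$ in $\Om_{4\rho}$ and $|[d<s\rho]\cap\Om_{4\rho}|\le Cs^{1/C}\rho^N$; see \cite{AS} and \cite[\S~2]{H}. Hence, with a new $C$, \eqref{G} holds with
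\begin{equation}\label{exp}
\omega_j=Ce^{-j/C}.
\end{equation}
The same is true in a bounded John domain, with $\Om=E$ and constants that also depend on $\operatorname{diam}E/\rho$.
\item Let $E$ lie above the graph of a H\"older function of exponent $\kappa\in(\frac12,1)$, with $\rho=1$ and $L$ large. At height $s<1$ over the graph, $d\ge s^{1/\kappa}/C$. Moving vertically gives $n\le Cs^{1-1/\kappa}$. So $[n>j]$ lies in a layer of vertical thickness $Cj^{-\kappa/(1-\kappa)}$, and this number serves as $\omega_j$.
\end{itemize}
Unless otherwise stated, constants depend only on $N,p,C_o,C_1,L$ and $(\omega_j)$.

A bound $u\le\gm u(P_\rho)$ near $\Sigma$ is called a Carleson estimate, after \cite{Ca}. A two-sided bound for the quotient of two solutions is a boundary Harnack inequality. For linear equations in Lipschitz domains and cylinders see \cite{CFMS,S}, and for H\"older domains see \cite{BB,DS}; the exponent $\frac12$ already occurs in \cite{BB}. For $p$--harmonic functions the Carleson estimate in John domains is in \cite{AS}. The boundary Harnack inequality is due to Lewis and Nystr\"om \cite{LN} in Lipschitz domains, and to Hara \cite{H} in uniform domains, also for monotone homogeneous operators.

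For \eqref{eq}, Avelin, Gianazza and Salsa \cite{AGS} proved the Carleson estimate in Lipschitz cylinders when $p>2$. They proved a weak form of it, with $u(P_\rho)$ replaced by a supremum in time, when $\frac{2N}{N+1}<p<2$. The degenerate estimate was extended to N.T.A.\ cylinders and to some time-dependent domains in \cite{A1,AKN}. The boundary Harnack inequality is known for \eqref{proto} in $C^{1,1}$ cylinders: see \cite{AGS,KMN} for $\frac{2N}{N+1}<p<2$, and \cite{AKN} for $p>2$, where a waiting time is needed. An extension to Lipschitz cylinders is proposed in \cite{AGS}, but to our knowledge none has appeared.

We go beyond these results in three ways.
\begin{enumerate}
\item The Carleson estimate holds under \eqref{G} alone (Theorem~\ref{T1}).
\item Its weak form holds for \emph{every} $1<p<2$, and involves only past times (Theorem~\ref{T4}). The range $p\le\frac{2N}{N+1}$ was excluded in \cite{AGS} because the Harnack inequality fails there.
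\item Under \eqref{mon}, solutions are bounded above and below by multiples of one stationary profile. For $p<2$ this holds whenever \eqref{exp} does (Theorem~\ref{T5}). For $p>2$ we need a Hardy inequality (Theorem~\ref{T2}), which yields the optimal range of Lipschitz constants (Theorem~\ref{T3}).
\end{enumerate}
Unlike those of \cite{AKN}, our constants are not stable as $p\to2$. We do not treat the continuity of the quotient of two solutions.

The proof in \cite{AGS} plays the Harnack inequality against H\"older continuity at the boundary. In our setting either may fail. We follow instead Domar's idea \cite{Do}, used for elliptic equations in \cite{AHL,AS}: a sub-solution that is large at a point is large on a set of definite measure. By \eqref{G}, part of this set is well connected to $x_\rho$, and the expansion of positivity carries the information there.

For the decay we use a De~Giorgi iteration whose levels are functions of the stationary profile. The closest precedent is Hara's elliptic iteration \cite{H}, which uses multiples of a fixed solution as levels, together with the integrability of a negative power of that solution. Here the time derivative must be controlled, and the two functions cannot be interchanged, so the lower bound needs its own argument. Our levels are strictly concave or convex functions of the profile.

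Sections~2 and~3 treat $p>2$ and $p<2$. Section~4 carries the Carleson estimates over to equations of porous medium type.

\section{The Degenerate Case $p>2$}

\subsection{Main Results}

\begin{theorem}[Carleson Estimate, $p>2$]\label{T1}
Assume \eqref{str} and \eqref{G}. There are $\alpha\in(0,1]$ and $\gm$ with the following property. Let $k>0$ and $\tau=\alpha k^{2-p}\rho^p$. Let $u\ge0$ solve \eqref{eq} in $\Om\times(t_o-2\tau,t_o]$ and vanish on $\Sigma$. If $u(P_\rho)\le k$, then
\[
u\le\gm k\qquad\text{in }\ \Om_{2\rho}\times[t_o-\tfrac32\tau,\,t_o-\tau].
\]
\end{theorem}

Taking for $k$ a fixed multiple of $u(P_\rho)$, and covering a box by cubes, one recovers \cite[Theorem~2.1]{AGS}. The formulation with a free level $k$ is borrowed from \cite{A2}.

Now assume \eqref{mon}, and let $h$ be the capacitary potential of $\overline{K_*}$ in $\Om$:
\[
h\in W_o^{1,p}(\Om),\qquad h=1\ \text{ on }\overline{K_*},\qquad \dvg\A(x,Dh)=0\ \text{ in }\Om\setminus\overline{K_*}.
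\]
It is a continuous super-solution in $\Om$ with $0\le h\le1$; see \cite{HKM}. The weak Harnack inequality, applied on the cubes $2W(y_i)$, gives
\begin{equation}\label{hlow}
h(x)\ge\gm^{-n(x)} .
\end{equation}
Under \eqref{G}, the set $\Om_{4\rho}$ lies in the component of $\Om$ that contains $x_\rho$, so $h>0$ there. We shall require that, for some $a>\max\{p-2,0\}$ and some $C_H$,
\begin{equation}\label{H}
\int_{\Om_{2\rho}}h^{-a}|\phi|^p\,dx\le C_H\rho^p\int_{\Om_{2\rho}}|D\phi|^p\,dx\qquad\text{for all }\phi\in W_o^{1,p}(\Om_{2\rho}).\tag{H}
\end{equation}
Whenever \eqref{H} is assumed, constants may also depend on $a$ and $C_H$.

\begin{remark}\label{R1}
Let $E$ be Lipschitz or N.T.A., and $x_o\in\partial E$. Then Hardy's inequality $\int d^{-p}|\phi|^p\le C\int|D\phi|^p$ holds for these $\phi$ \cite{Le}. So for $p>2$, \eqref{H} holds with $a=p/\lambda$ as soon as $h\ge c\,(d/\rho)^\lambda$ in $\Om_{2\rho}$ for some $0<\lambda<\frac p{p-2}$.
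\end{remark}

\begin{theorem}[Exact Decay, $p>2$]\label{T2}
Assume \eqref{str}, \eqref{mon}, \eqref{G} and \eqref{H}. There are $\beta\ge1$ and $\gm$ such that the following hold.
\begin{itemize}
\item[(a)] In the situation of Theorem~\ref{T1}, $\ u(\cdot,t_o-\tau)\le\gm k\,h$ in $\Om_\rho$.
\item[(b)] Let $k>0$ and $\tau'=\beta k^{2-p}\rho^p$, and let $u\ge0$ solve \eqref{eq} in $\Om\times(t_o-\tau',t_o+\tau']$. If $u(P_\rho)\ge k$, then $u(\cdot,t_o+\tau')\ge\gm^{-1}k\,h$ in $\Om_\rho$.
\end{itemize}
\end{theorem}

Applying both parts to two solutions and dividing, we obtain the following.

\begin{corollary}[Boundary Harnack Inequality, $p>2$]\label{C1}
Under the same assumptions, let $0<k_-\le k_+$, $\tau_-=\beta k_-^{2-p}\rho^p$ and $\tau_+=\alpha k_+^{2-p}\rho^p$. Let $u,v\ge0$ be solutions in $\Om\times(t-2\tau_-,t+\tau_+]$ that vanish on $\Sigma$. Suppose that both are at least $k_-$ at $(x_\rho,t-\tau_-)$ and at most $k_+$ at $(x_\rho,t+\tau_+)$. Then
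\[
\gm^{-1}\frac{k_-}{k_+}\le\frac{u(x,t)}{v(x,t)}\le\gm\frac{k_+}{k_-}\qquad\text{for all }x\in\Om_\rho .
\]
\end{corollary}

For the prototype equation in Lipschitz cylinders we can say exactly when this conclusion holds. The cone $\Gamma_\ell=\{x_N>\ell|x'|\}$ carries a positive $p$--harmonic function $\psi$ that vanishes on $\partial\Gamma_\ell$ and is homogeneous of some degree $\lambda(\ell)>0$. On $\overline{\Gamma_\ell}\setminus\{0\}$ it is smooth and $D\psi\ne0$; see \cite{Kr,T}.

\begin{theorem}[The Critical Lipschitz Constant]\label{T3}
Consider \eqref{proto} with $p>2$.
\begin{itemize}
\item[(a)] Let $\lambda(\ell)<\frac p{p-2}$. Suppose that near $x_o\in\partial E$ the set $E$ is the region above an $\ell$--Lipschitz graph, and take $x_\rho=x_o+\rho e_N$. Then Theorem~\ref{T2} and Corollary~\ref{C1} apply for all small $\rho$, with constants depending only on $N,p,\ell$.
\item[(b)] Let $\lambda(\ell)\ge\frac p{p-2}$. There are a ball $B$ centered at $0$ and a bounded solution $u\ge\psi$ in $(\Gamma_\ell\cap B)\times(0,\infty)$, vanishing on $\partial\Gamma_\ell\cap B$, such that
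\[
\lim_{x\to0}\frac{u(x,t)}{\psi(x)}=\infty\qquad\text{for every }t>0 .
\]
Thus the boundary Harnack inequality fails, whatever the waiting time.
\end{itemize}
\end{theorem}

\begin{remark}
The exponent $\frac p{p-2}$ appears in \cite[\S~2.2]{AGS} as the rate of decay that stops Harnack chains. That cones can be an obstruction is also known: \cite{A2} gives a solution in a conical domain whose support never reaches the boundary. The role of (b) is to show that the range in (a) is exact, endpoint included.
\end{remark}

\subsection{Interior Estimates}\label{S22}

In this subsection and the next, $p\ne2$ is arbitrary. The change of variables
\begin{equation}\label{scale}
u\ \longmapsto\ k^{-1}u(x_o+\rho x,\ t_o+k^{2-p}\rho^pt)
\end{equation}
preserves all our hypotheses. \emph{In all proofs we take $x_o=0$ and $\rho=1$.}

A solution $u\ge0$ that vanishes on $\Sigma$ is extended by zero to $K_4\setminus E$. Testing with $\varphi\min\{u/\varepsilon,1\}$ shows, as usual, that the extension is a sub-solution in $K_4\times I$ of an equation satisfying \eqref{str}. For $p>2$ it is therefore locally bounded there \cite[Chapter~V]{DB}.

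We quote two results, both valid under \eqref{str}.

\begin{lemma}[Critical mass, {\cite[Chapter~3, Lemma~3.1]{DGV}}]\label{LA}
There is $\nu\in(0,1)$, depending only on $N,p,C_o,C_1$, with the following property. Let $u$ be a sub-solution in $Q=K_r(y)\times(s-k^{2-p}r^p,s]$ with $0\le u\le2k$. If $|[u>k/2]\cap Q|\le\nu|Q|$, then $u\le\frac34k$ a.e.\ in $K_{r/2}(y)\times(s-k^{2-p}(r/2)^p,s]$.
\end{lemma}

\begin{lemma}[Expansion of positivity, {\cite[Chapter~4, Propositions~4.1 and~5.1]{DGV}}]\label{LB}
Given $\nu_o\in(0,1)$, there are $\eta\in(0,1)$ and $b>0$, depending only on $N,p,C_o,C_1,\nu_o$, with the following property. Let $u\ge0$ be a continuous super-solution in $K_{16r}(y)\times[s,s+bk^{2-p}r^p]$. If $|[u(\cdot,s)\ge k]\cap K_r(y)|\ge\nu_o|K_r|$, then $u(\cdot,s+bk^{2-p}r^p)\ge\eta k$ in $K_{2r}(y)$.
\end{lemma}

Neither lemma requires $p>\frac{2N}{N+1}$. We fix $\nu_o=\nu/(4\cdot10^N)$, and with it $\eta$ and $b$.

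A \emph{chain} is a list of cubes $K^i=K_{\varrho_i}(y_i)$, $i=1,\dots,n$, with $y_i\in\Om$, $\varrho_i\le d(y_i)/32$ and $K^{i+1}\subset2K^i$. Note that $\varrho_i\le L$. For points $y_i$ as in the definition of $n(x)$, the cubes $W(y_i)$ form a chain in either order. Applying Lemma~\ref{LB} $n$ times, we see that $|[u(\cdot,s)\ge k]\cap K^1|\ge\nu_o|K^1|$ implies
\begin{equation}\label{chain}
u\ge\eta^nk\ \text{ in }2K^n\quad\text{at the time}\quad s+bk^{2-p}\sum_{i=1}^n\eta^{(i-1)(2-p)}\varrho_i^p,
\end{equation}
provided this time belongs to $I$.

The Harnack inequality for $p>2$ \cite{DGV1} is needed only for Theorem~\ref{T2}(b). It provides constants $c_H,\gm_H$ such that, if $u\ge0$ is a solution in $K_{4r}(y)\times\{|t-s|\le\theta(4r)^p\}$ with $u(y,s)>0$ and $\theta=(c_H/u(y,s))^{p-2}$, then
\begin{equation}\label{harn}
u(y,s)\le\gm_H\inf_{K_r(y)}u(\cdot,s+\theta r^p).
\end{equation}

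\subsection{Boundary Lemmas}

\subsubsection{\textit{From a Large Value to a Chain}}

Enlarging $\omega_j$, we may assume that $\omega_j\ge2^{-j}$. Given positive integers $J$ and $n_o\ge\log_2L$, put
\[
n_j=n_o+\lfloor j/J\rfloor,\qquad r_j=4\omega_{n_j}/\nu\ \ge\ 2^{-n_j},\qquad j\ge0 .
\]
Then $\sum_jr_j=\frac{4J}\nu\sum_{i\ge n_o}\omega_i$. Once $J$ is fixed, this sum can be made as small as we wish by taking $n_o$ large.

\begin{lemma}\label{LC}
Assume \eqref{G} and $\sum r_j\le1$. Let $u\ge0$ be a solution in $\Om\times(t-T,t]$ that vanishes on $\Sigma$, with $u\le M$ in $\Om_3\times(t-T,t]$. Let $x\in\Om_2$, $A=u(x,t)>0$, $k_j=2^jA$, and suppose that
\begin{equation}\label{room}
\sum_{j:\,k_j\le M}k_j^{2-p}r_j^p\le T .
\end{equation}
Then there are an index $j$, a time $s$ with $t-T<s\le t-\frac\nu2k_j^{2-p}r_j^p$, and a chain $K^1,\dots,K^n=K_*$ with $n\le3n_j$, such that
\[
|[u(\cdot,s)\ge k_j/2]\cap K^1|\ge\nu_o|K^1| .
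\]
\end{lemma}

\begin{proof}
Start from $(y_0,s_0)=(x,t)$. Given $(y_j,s_j)$ with $u(y_j,s_j)\ge k_j$, let
\[
Q_j=K_{r_j}(y_j)\times(s_j-k_j^{2-p}r_j^p,s_j].
\]
If $u>2k_j$ at some point of $Q_j$, call that point $(y_{j+1},s_{j+1})$. Otherwise stop. By induction, using $\sum r_j\le1$ and \eqref{room}, at every step $k_j\le M$ and $Q_j\subset K_3\times(t-T,t]$. Hence the process stops at some $j$. Write $r=r_j$.

We have $u\le2k_j$ in $Q_j$ and $u(y_j,s_j)\ge k_j$. Moreover $u$ is continuous at this point, since $y_j\in E$. Lemma~\ref{LA} therefore forces $|[u>k_j/2]\cap Q_j|>\nu|Q_j|$. Discarding the top fraction $\nu/2$ of $Q_j$, we find a time $s$ in the stated range such that
\[
|[u(\cdot,s)>k_j/2]\cap K_r(y_j)|>\tfrac\nu2|K_r| .
\]
This set lies in $\Om_3$. By \eqref{G} and the definition of $r_j$, its subset $S$ on which $n(\cdot)\le n_j$ has measure greater than $\frac\nu4|K_r|$.

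For $y\in S$ let $\varrho(y)=\min\{r,d(y)/32\}$. By Vitali's lemma, $S$ is covered by countably many cubes $K_{\varrho(y)}(y)$, $y\in S$, such that the cubes $K_{\varrho(y)/5}(y)$ are disjoint. The latter lie in $K_{2r}(y_j)$, so the covering cubes have total measure at most $10^N|K_r|$. Hence one of them, $K^1=K_{\varrho(y)}(y)$, satisfies $|S\cap K^1|\ge\nu_o|K^1|$.

Doubling the radius, the last time possibly by a smaller factor, we pass from $K^1$ to $W(y)$ in at most $\log_2(L/r)\le2n_j$ steps. A chain of at most $n_j$ cubes leads from $W(y)$ to $K_*$.
\end{proof}

\subsubsection{\textit{Comparison with the Stationary Profile}}

\begin{lemma}\label{LD}
Assume \eqref{mon}, \eqref{G} and \eqref{H}. Let $I=(-\frac12,0]$ and $Q=\Om_2\times I$. There are positive constants $\gm$ and $\nu_*$ such that the following hold.
\begin{itemize}
\item[(i)] Let $u\ge0$ be a solution in $\Om\times I$ that vanishes on $\Sigma$. If $u\le1$ in $Q$, then $u(\cdot,0)\le\gm h$ in $\Om_1$.
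\item[(ii)] Let $u\ge0$ be a continuous super-solution in $\Om\times I$. If $u\ge2$ in $2K_*\times I$ and $|[u<2]\cap Q|\le\nu_*$, then $u(\cdot,0)\ge h/2$ in $\Om_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $h\le1$, we may assume $a\le p$. Since $a>\max\{p-2,0\}$, we can fix $\sigma\in(0,1)$ so small that the exponents
\[
q_1=p+\sigma-a,\qquad q=\min\{2,\ p-\sigma(p-1)\},\qquad q_2=(p+\sigma)\tfrac{N+2}N
\]
satisfy $0<q_1<q<q_2$. We prove the two statements together. Upper signs refer to (i) and lower signs to (ii).

\medskip\noindent\emph{Step 1. The levels.} For $k\in[\frac12,1]$ put $w_k=kF(H)$ and $z_k=(\pm(u-w_k))_+$, where
\[
\begin{array}{llll}
\text{(i)}& H=\min\{\Lambda h,1\},& F(s)=3s-s^{1+\sigma},& U=u,\\[2pt]
\text{(ii)}& H=h,& F(s)=s+s^{1+\sigma},& U=h .
\end{array}
\]
In (i) the number $\Lambda\ge1$ is chosen at the end, and until then no constant depends on it. In (ii) we set $\Lambda=1$. In both cases $1\le F'\le3$ and $\mp F''(s)=\sigma(1+\sigma)s^{\sigma-1}$ on $(0,1]$. Since $w_k\ge H$ in (i) and $w_k\le2h$ in (ii),
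\begin{equation}\label{e1}
\Lambda h=H\le U\le1\quad\text{and}\quad z_k\le2U\qquad\text{on }[z_k>0].
\end{equation}
Moreover, if $\varepsilon>0$ and $k\pm\varepsilon\in[\frac12,1]$, then
\begin{equation}\label{e2}
z_k\ge\varepsilon U\qquad\text{on }[z_{k\pm\varepsilon}>0].
\end{equation}
Indeed, on this set $z_k\ge u\,\varepsilon/(k+\varepsilon)$ in case (i), and $z_k\ge\varepsilon F(h)$ in case (ii).

Write $w=w_k$ and $z=z_k$, and omit $x$ from $\A$. Let $O=\Om_2$ in (i) and $O=\Om_2\setminus\overline{K_*}$ in (ii). In $O$ the function $H$ is locally bounded away from zero. It is a stationary super-solution in (i) and a stationary solution in (ii). Test with $F'(H)^{p-1}\varphi$, where $0\le\varphi\in C_o^\infty(O)$. As $\A(Dw)=(kF'(H))^{p-1}\A(DH)$, we get
\begin{equation}\label{e3}
\pm\int\A(Dw)\cdot D\varphi\,dx\ge c\int H^{\sigma-1}|Dw|^p\varphi\,dx
\end{equation}
with $c>0$. By Fatou's lemma, \eqref{e3} holds for all non-negative $\varphi\in W_o^{1,p}(O)$.

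\medskip\noindent\emph{Step 2. An energy estimate.} Let $0\le\zeta\le1$ be smooth and vanish near the parabolic boundary of $K_2\times I$. For a.e.\ $t$, the function $\varphi=z\zeta^p$ belongs to $W_o^{1,p}(O)$. In (i) this is because $z\le u$. In (ii) it is because $z\le2h$ and $z=0$ on $2K_*$. Use $\varphi$ in the weak formulation for $u$, by means of Steklov averages, and combine the result with \eqref{e3}. Put
\[
\mathcal D=(\A(Du)-\A(Dw))\cdot(Du-Dw),\qquad g=|Du|+|Dw| .
\]
Since $w$ does not depend on $t$, for each $t\in I$ we obtain
\begin{multline}\label{e4}
\frac12\int z^2\zeta^p(\cdot,t)\,dx+\iint\big(\mathcal D+c\,zH^{\sigma-1}|Dw|^p\big)\zeta^p\\
\le\gm\iint\big(g^{p-1}z\,\zeta^{p-1}|D\zeta|+z^2|\zeta_t|\big).
\end{multline}
The double integrals extend over the part of $[z>0]$ below time $t$.

Monotonicity gives $\mathcal D\ge0$, while \eqref{str} and Young's inequality give $g^p\le\gm(\mathcal D+|Dw|^p)$. By \eqref{e1}, $zU^{\sigma-1}\le2$ and $U^{\sigma-1}\le H^{\sigma-1}$. Hence
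\[
zU^{\sigma-1}g^p\le\gm\big(\mathcal D+c\,zH^{\sigma-1}|Dw|^p\big).
\]
On the right-hand side of \eqref{e4}, for any $\varepsilon>0$,
\[
g^{p-1}z\,\zeta^{p-1}|D\zeta|\le\varepsilon\,zU^{\sigma-1}g^p\zeta^p+\gm(\varepsilon)\,zU^{(1-\sigma)(p-1)}|D\zeta|^p .
\]
By \eqref{e1} and the choice of $q$, both $zU^{(1-\sigma)(p-1)}$ and $z^2$ are at most $4U^q$. Absorbing the term with $\varepsilon$, we arrive at
\begin{equation}\label{e5}
\sup_{t\in I}\int z^2\zeta^p\,dx+\iint_{[z>0]}zU^{\sigma-1}g^p\zeta^p\le\gm\iint_{[z>0]}U^q\big(|D\zeta|^p+|\zeta_t|\big).
\end{equation}
From now on we replace $g$ by $|Du|+|DH|$, which is comparable to it and does not depend on $k$.

\medskip\noindent\emph{Step 3. The iteration.} Let $k_j=1-2^{-j-1}$ in (i) and $k_j=\frac12+2^{-j-1}$ in (ii), and write $z_j$ for $z_{k_j}$. Set
\[
Q_j=\Om_{1+2^{-j}}\times\big(-\tfrac14(1+2^{-j}),0\big],\qquad S_j=Q_j\cap[z_j>0],\qquad Y_j=\iint_{S_j}U^q .
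\]
Let $\zeta_j$ be the usual cutoff function between the full cylinders corresponding to $Q_{j+1}$ and $Q_j$, with $|D\zeta_j|+|\partial_t\zeta_j|\le\gm2^j$. By \eqref{e2}, $z_j\ge2^{-j-2}U$ on $S_{j+1}$. So \eqref{e5} gives
\[
\sup_t\int z_j^2\zeta_j^p\,dx+\iint_{S_{j+1}}U^\sigma g^p\le\gm^{j+1}Y_j .
\]
Let $\phi=z_{j+1}^{1+\sigma/p}\zeta_{j+1}$. It vanishes off $S_{j+1}$, and $\phi(\cdot,t)\in W_o^{1,p}(\Om_2)$ for a.e.\ $t$. On $S_{j+1}$ we have $\phi^2\le\gm z_j^2\zeta_j^p$ and $|D\phi|^p\le\gm U^\sigma g^p+\gm^{j+1}U^q$. Therefore
\begin{equation}\label{e6}
\sup_t\int\phi^2dx+\iint|D\phi|^p\le\gm^{j+1}Y_j .
\end{equation}
On $S_{j+2}$, \eqref{e2} gives $U^{p+\sigma}\le\gm^{j+1}\phi^p$, and \eqref{e1} gives $U^{-a}\le\Lambda^{-a}h^{-a}$. By \eqref{H} and \eqref{e6},
\[
\iint_{S_{j+2}}U^{q_1}\le\gm^{j+1}\Lambda^{-a}\iint h^{-a}\phi^p\le\gm^{j+1}\Lambda^{-a}Y_j .
\]
By the parabolic Sobolev inequality \cite[Chapter~I, Proposition~3.1]{DB} and \eqref{e6},
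\begin{align*}
\iint_{S_{j+2}}U^{q_2}&\le\gm^{j+1}\iint\phi^{p\frac{N+2}N}\\
&\le\gm^{j+1}\Big(\iint|D\phi|^p\Big)\Big(\sup_t\int\phi^2dx\Big)^{\frac pN}\le\gm^{j+1}Y_j^{1+\frac pN}.
\end{align*}
Write $q=(1-\vartheta)q_1+\vartheta q_2$ with $\vartheta\in(0,1)$. H\"older's inequality yields
\[
Y_{j+2}\le\gm^{j+1}\Lambda^{-a(1-\vartheta)}\,Y_j^{1+\vartheta p/N}.
\]
By the lemma on fast geometric convergence, $Y_{2j}\to0$ provided that
\[
Y_0^{\vartheta p/N}\le\gm^{-1}\Lambda^{a(1-\vartheta)} .
\]
In (i), $Y_0\le4^N$, and this condition fixes $\Lambda$. We conclude that $u\le F(H)\le3\Lambda h$ in $\Om_1\times(-\frac14,0]$. In (ii), $Y_0\le|[u<2]\cap Q|\le\nu_*$, and the condition fixes $\nu_*$. We conclude that $u\ge\frac12F(h)\ge\frac12h$ in the same set.
\end{proof}

\begin{lemma}\label{LE}
Assume \eqref{mon}, \eqref{G} and \eqref{H}. There are $\Theta\ge1$ and $\gm$ with the following property. Let $\mu>0$, and let $v\ge0$ be a continuous super-solution in $\Om\times(t-\Theta\mu^{2-p},t]$. If $v\ge\mu$ on $K_*$ at all these times, then $v(\cdot,t)\ge\gm^{-1}\mu h$ in $\Om_1$.
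\end{lemma}

\begin{proof}
By \eqref{scale} we may take $\mu=1$ and $t=0$. Using \eqref{G}, fix $j\geq1$ with $|[n>j]\cap\Om_2|\le\nu_*$. Put
\[
\kappa=\tfrac12\eta^j,\qquad T=bL^p\sum_{i=0}^{j-1}\eta^{i(2-p)},\qquad\Theta=1+T+\kappa^{2-p}.
\]
If $n(x)\le j$, there is a chain of exactly $j$ cubes from $K_*$ to $W(x)$, since cubes may be repeated. With $k=1$, the delay in \eqref{chain} is at most $T$, and the starting time is arbitrary. Hence $v\ge2\kappa$ in $2W(x)\times(-\kappa^{2-p},0]$. This applies in particular to $x=x_\rho$. Thus $\kappa^{-1}v(x,\kappa^{2-p}t)$ satisfies the hypotheses of Lemma~\ref{LD}(ii).
\end{proof}

\subsection{Proofs of Theorems~\ref{T1}--\ref{T3}}

\subsubsection{\textit{Proof of Theorem~\ref{T1}}}

By \eqref{scale} we take $k=1$ and $t_o=0$. Choose $J$ with $2^J\eta^3\ge1$, and then $n_o$ with $\sum r_j\le1$. Put
\[
c_1=b\,\eta^{p-2}(32L)^{-p},\qquad c_2=\frac{bL^p}{1-\eta^{p-2}},\qquad\alpha=\min\{1,c_1/2\}.
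\]
Let $x\in\Om_2$, $t\in[-\frac32\alpha,-\alpha]$ and $A=u(x,t)$. Suppose, for a contradiction, that
\begin{equation}\label{big}
A\ge\max\big\{(4/\alpha)^{\frac1{p-2}},\ 2\eta^{-3n_o}(c_2/\alpha)^{\frac1{p-2}}\big\}.
\end{equation}
Then $\sum_jk_j^{2-p}r_j^p\le A^{2-p}\le\alpha/4$. Since $u$ is bounded in $\Om_3\times[-\frac74\alpha,0]$, Lemma~\ref{LC} applies with $T=\alpha/4$. It yields $j$, a time $s\in(-2\alpha,-\alpha)$, and a chain of $n\le3n_j$ cubes ending at $K_*$. By the choice of $J$,
\[
\eta^nk_j\ge\eta^{3n_o}(2^J\eta^3)^{\lfloor j/J\rfloor}A\ge\eta^{3n_o}A .
\]
So for any $0<\xi\le\frac12\eta^{3n_o}A$ we may use \eqref{chain} at the level $\eta^{-n}\xi\le k_j/2$. It gives
\[
u(x_\rho,s+c\,\xi^{2-p})\ge\xi,\qquad\text{where }\ c=b\sum_{i=1}^n\eta^{(n+1-i)(p-2)}\varrho_i^p,
\]
provided $s+c\,\xi^{2-p}\le0$. The last term of the sum shows that $c\ge c_1$. Since $p>2$, we also have $c\le c_2$, however long the chain is.

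Take $\xi=(c/|s|)^{1/(p-2)}$. This is allowed by \eqref{big}, and it gives $s+c\,\xi^{2-p}=0$. As $|s|<2\alpha\le c_1$, we get $u(x_\rho,0)\ge\xi>1$, contrary to the hypothesis. Hence $A$ is less than the right-hand side of \eqref{big}.\qed

\subsubsection{\textit{Proof of Theorem~\ref{T2}}}

Again take $k=1$ and $t_o=0$.

(a) Let $\gm_o$ be the constant of Theorem~\ref{T1}, enlarged so that $\gm_o^{2-p}\le\alpha$. Apply Lemma~\ref{LD}(i) to $\gm_o^{-1}u(x,-\alpha+\gm_o^{2-p}t)$.

(b) Let $r_*\in[\frac1{32L},L]$ be the radius of $K_*$, and let $\beta>c_H^{p-2}(4L)^p$. By \eqref{harn} there is $t_1\in(0,c_H^{p-2}L^p]$ with $u(\cdot,t_1)\ge\gm_H^{-1}$ on $K_*$. Apply Lemma~\ref{LB} on $K_*$ at each level not exceeding $\gm_H^{-1}$. With $t_2=b\gm_H^{p-2}L^p$ and $\mu=c_1^{1/(p-2)}$, we obtain
\[
u(\cdot,t_1+t)\ge\mu\,t^{-\frac1{p-2}}\ \text{ on }K_*\qquad\text{for }\ t_2\le t\le\beta-t_1 .
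\]
This bound decays too fast for Lemma~\ref{LE} to be applied to $u$. We use the change of variables of \cite{DGV1},
\[
v(x,s)=e^{\frac s{p-2}}u(x,t_1+e^s).
\]
By \eqref{mon}, $v_s-\dvg\A(x,Dv)=v/(p-2)\ge0$. Moreover $v\ge\mu$ on $K_*$ for $\log t_2\le s\le\log(\beta-t_1)$. Fix $\beta\ge1$ so large that this interval is longer than $\Theta\mu^{2-p}$. Lemma~\ref{LE} gives $v(\cdot,\log(\beta-t_1))\ge\gm^{-1}\mu h$ in $\Om_1$. Hence $u(\cdot,\beta)\ge\gm^{-1}\mu\beta^{-1/(p-2)}h$ there.\qed

\subsubsection{\textit{Proof of Theorem~\ref{T3}}}

Write $\Gamma=\Gamma_\ell$ and $\lambda=\lambda(\ell)$. Here constants depend only on $N,p,\ell$.

(a) By Remark~\ref{R1} it suffices to show that $h\ge c\,d^\lambda$ in $\Om_2$. Let $x\in\Om_2$, and let $y$ be the point of the graph vertically below it. Then $d(x)\le|x-y|\le R=2+2\ell\sqrt N$. If $L$ is large enough, $(y+\Gamma)\cap B_{4R}(y)\subset\Om$.

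Near the sphere $\partial B_{2R}(y)$, the cone $y+\Gamma$ has interior tangent balls of a fixed radius. At points of $(y+\Gamma)\cap B_{3R}(y)$ at a fixed distance from $y+\partial\Gamma$, the function $n$ is bounded, so $h\ge c$ by \eqref{hlow}. Comparison with radial $p$--harmonic functions in the outer halves of the tangent balls then gives
\[
h(\xi)\ge c\dist(\xi,y+\partial\Gamma)\ge c'\psi(\xi-y)\qquad\text{for }\xi\in(y+\Gamma)\cap\partial B_{2R}(y).
\]
Since $h$ is a super-solution, $h\ge c'\psi(\cdot-y)$ in $(y+\Gamma)\cap B_{2R}(y)$. In particular $h(x)\ge c'\psi(e_N)\,d(x)^\lambda$.

(b) For small $r=|x|$ put
\[
f=\log\log\tfrac1r,\qquad\varepsilon=\big(\log\tfrac1r\big)^{-1},\qquad g=f\psi .
\]
We have $r|Df|+r^2|D^2f|\le\gm\varepsilon$. By homogeneity, $|D\psi|$ is comparable to $r^{\lambda-1}$ and $|D^2g|\le\gm fr^{\lambda-2}$. Euler's identity gives $|D\psi\cdot Df|\le\gm\varepsilon\psi r^{-2}$.

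Write $\Delta_pg=\mathsf a(Dg):D^2g$, where $\mathsf a(\xi)=|\xi|^{p-2}\mathrm{Id}+(p-2)|\xi|^{p-4}\xi\otimes\xi$. Since $\Delta_p\psi=0$,
\[
\mathsf a(fD\psi):D^2g=f^{p-2}\big[2(p-1)|D\psi|^{p-2}D\psi\cdot Df+\psi\,\mathsf a(D\psi):D^2f\big].
\]
For small $r$ we have $|\psi Df|\le\frac12f|D\psi|$, so that
\[
|\mathsf a(Dg)-\mathsf a(fD\psi)|\le\gm(fr^{\lambda-1})^{p-3}\,\varepsilon\psi/r .
\]
Together these estimates give
\[
|\Delta_pg|\le\gm\,\varepsilon f^{p-3}\,r^{\lambda(p-2)-p}\,g .
\]
Now $\lambda(p-2)\ge p$, and $\varepsilon f^{p-3}\to0$ as $r\to0$. Hence $|\Delta_pg|\le g$ in $\Gamma\cap B$ for some small ball $B=B_{r_1}(0)$.

Let $\chi(t)>0$ solve $\chi'=-\chi^{p-1}$ with $\chi(0)=1/f(r_1)$, and set $V=\chi g$. Then
\[
V_t-\Delta_pV=-\chi^{p-1}(g+\Delta_pg)\le0 .
\]
Moreover $V\le\psi$ on $\partial(\Gamma\cap B)$, and $V(\cdot,0)$ is bounded and not less than $\psi$. Let $u$ solve \eqref{proto} in $(\Gamma\cap B)\times(0,\infty)$ with lateral values $\psi$ and initial value $V(\cdot,0)$. By the comparison principle, $u$ is bounded and $u\ge\max\{\psi,V\}$. Thus $u/\psi\ge\chi(t)f(r)\to\infty$ as $r\to0$.\qed

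\section{The Singular Case $1<p<2$}

\subsection{A Weak Carleson Estimate in the Whole Range}

Solutions may now become extinct in finite time. As in \cite[\S~3]{AGS}, the value $u(P_\rho)$ is replaced by a supremum over an intrinsic time interval.

\begin{theorem}[Carleson Estimate, $1<p<2$]\label{T4}
Assume \eqref{str} and \eqref{G}. Let $M>0$, $\delta\in(0,1]$ and $I=(t_o-\delta M^{2-p}\rho^p,t_o]$. Let $u\ge0$ solve \eqref{eq} in $\Om\times I$ and vanish on $\Sigma$, with $u\le M$ in $\Om_{4\rho}\times I$. Then
\[
\sup_{\Om_{2\rho}}u(\cdot,t_o)\le\gm\sup_{t\in I}u(x_\rho,t),
\]
where $\gm$ depends also on $\delta$, but not on $M$.
\end{theorem}

\begin{remark}
In \cite[Theorem~3.1]{AGS} the domain is Lipschitz, $p>\frac{2N}{N+1}$, $u$ is strictly positive, and the supremum involves future times as well. The additional H\"older factor in that statement comes from the boundary H\"older estimate, which needs a thick complement.
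\end{remark}

\subsection{Exact Decay and the Boundary Harnack Inequality}

In contrast with Theorem~\ref{T3}, there is no restriction on the Lipschitz constant.

\begin{theorem}[Exact Decay, $1<p<2$]\label{T5}
Assume \eqref{str}, \eqref{mon}, and \eqref{G} with \eqref{exp}. Let $I=(t_o-M^{2-p}\rho^p,t_o]$. Let $u$ solve \eqref{eq} in $\Om\times I$, with $0\le u\le M$, and vanish on $\Sigma$. Put
\[
M_u=\sup_{t\in I}u(x_\rho,t),\qquad m_u=\inf_{K_*\times I}u .
\]
Then
\begin{equation}\label{two}
\gm^{-1}m_u\,h(x)\le u(x,t_o)\le\gm M_u\,h(x)\qquad\text{for all }x\in\Om_\rho .
\end{equation}
Suppose in addition that $p>\frac{2N}{N+1}$, and that $u$ is a solution with $0\le u\le M$ also for $|t-t_o|<M^{2-p}d(x_\rho)^p$. Then $m_u$ may be replaced by $u(P_\rho)$.
\end{theorem}

\begin{corollary}[Boundary Harnack Inequality, $1<p<2$]
If $u$ and $v$ are two such solutions with $m_u,m_v>0$, then
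\[
\gm^{-1}\frac{m_u}{M_v}\le\frac{u(x,t_o)}{v(x,t_o)}\le\gm\frac{M_u}{m_v}\qquad\text{for all }x\in\Om_\rho .
\]
Under the additional hypotheses, $m_u$ and $m_v$ may be replaced by $u(P_\rho)$ and $v(P_\rho)$.
\end{corollary}

The corollary follows from \eqref{two} by division. It extends \cite[Theorem~3.3(b)]{AGS} from the prototype equation in $C^{1,1}$ cylinders to measurable coefficients in Lipschitz, uniform and John cylinders.

\subsection{Proof of Theorem~\ref{T4}}

Let $\kappa=\eta^32^{-p/(2-p)}$. Choose $J$ with $2^J\kappa\ge1$, and then $n_o$ with $\sum r_j\le\delta$. Let $x\in\Om_2$ and $A=u(x,t_o)>0$. Since $p<2$, condition \eqref{room} holds with $T=\delta M^{2-p}$. Take $j$, $s$ and the chain given by Lemma~\ref{LC}.

We use \eqref{chain} at the level $k=c\,k_jr_j^{p/(2-p)}$, where $c\in(0,\frac12]$ is fixed so that
\[
\frac{bL^p\,c^{2-p}}{1-\eta^{2-p}}\le\frac\nu2 .
\]
The delay in \eqref{chain} is then at most $\frac\nu2k_j^{2-p}r_j^p\le t_o-s$. So the chain reaches $K_*$ at some time $t\in I$. Since $n\le3n_j$ and $r_j\ge2^{-n_j}$,
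\[
u(x_\rho,t)\ge\eta^{3n_j}\,c\,2^jA\,r_j^{\frac p{2-p}}\ge c\,\kappa^{n_j}2^jA\ge c\,\kappa^{n_o}A .
\]
This proves the theorem with $\gm=c^{-1}\kappa^{-n_o}$.\qed

\subsection{Proof of Theorem~\ref{T5}}

We first check \eqref{H}. By \eqref{G} and \eqref{exp}, the measure of $[n>j]\cap\Om_2$ decays exponentially in $j$. With \eqref{hlow}, this gives $\int_{\Om_2}h^{-aN}dx\le\gm$ for some small $a>0$. The inequalities of H\"older and Sobolev then give
\[
\int h^{-a}|\phi|^pdx\le\gm\Big(\int|\phi|^{\frac{pN}{N-1}}dx\Big)^{\frac{N-1}N}\le\gm\int|D\phi|^pdx
\]
for $\phi\in W_o^{1,p}(\Om_2)$. As $p<2$, any $a>0$ is admissible in \eqref{H}.

Let $\gm_o$ be the constant of Theorem~\ref{T4} for $\delta=\frac12$, and let $k=\min\{M,\gm_oM_u\}$. Applying that theorem at each time in the upper half of $I$, we get $u\le k$ in $\Om_2$ at those times. If $k=0$, the upper bound in \eqref{two} is proved. Otherwise, since $k^{2-p}\le M^{2-p}$, Lemma~\ref{LD}(i) applies to $k^{-1}u(x,t_o+k^{2-p}t)$ and gives it.

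If $m_u>0$, the lower bound is Lemma~\ref{LE} with $\mu=\Theta^{-1/(2-p)}m_u$. Indeed $\mu\le m_u$ and $\Theta\mu^{2-p}\le M^{2-p}$.

Under the additional hypotheses, the Harnack inequality of \cite{DGV2}, in the form recalled in \cite[Theorem~3.2]{AGS}, applies on $K_*$. It gives $c\in(0,1)$ such that $u\ge c\,u(P_\rho)$ on $K_*$ for $|t-t_o|\le c\,u(P_\rho)^{2-p}$. If $u(P_\rho)>0$, we use Lemma~\ref{LE} with $\mu=\min\{c,(c/\Theta)^{1/(2-p)}\}\,u(P_\rho)$.\qed

\section{Equations of Porous Medium Type}

Let $m>0$, $m\ne1$, and consider \eqref{eq} with \eqref{str} replaced by
\[
\A\cdot Du\ge C_o\,u^{m-1}|Du|^2,\qquad|\A|\le C_1u^{m-1}|Du| .
\]
We deal with continuous, non-negative weak solutions, defined as in \cite[\S~4]{AGS}, that vanish continuously on $\Sigma$. Carleson estimates are proved there in Lipschitz cylinders, for $m>\frac{(N-2)_+}N$.

\begin{theorem}
Assume \eqref{G}, and replace $k^{2-p}\rho^p$ and $M^{2-p}\rho^p$ by $k^{1-m}\rho^2$ and $M^{1-m}\rho^2$. Then Theorem~\ref{T1} holds for $m>1$, and Theorem~\ref{T4} holds for all $0<m<1$. The constants depend on $m$ in place of $p$.
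\end{theorem}

\begin{proof}
Apart from scaling, continuity and local boundedness, the two proofs use the equation only through Lemmas~\ref{LA} and~\ref{LB}. Both hold with $k^{1-m}r^2$ in place of $k^{2-p}r^p$. For Lemma~\ref{LB} this is \cite[Chapter~4, \S~7]{DGV}. Lemma~\ref{LA} involves only the set where $k/2<u\le2k$, on which $u^{m-1}$ is comparable to $k^{m-1}$. After time is rescaled by this factor, it is the lemma for $p=2$.

Lemma~\ref{LC} and the proofs of Theorems~\ref{T1} and~\ref{T4} now apply as written, with the exponent $2-p$ replaced by $1-m$ and the exponent $p$ of lengths replaced by $2$.
\end{proof}

\end{document}
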